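\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\oi{[0,1]}
\newcommand\bbN{\mathbb N}
\newcommand\bbC{\mathbb C}
\newcommand\GG{\mathfrak G}
\newcommand\fS{\mathfrak S}
\newcommand\gf{\varphi}
\newcommand\Ls{L^{2,\mathsf s}}
\newcommand\hf{\widehat f}
\newcommand\hg{\widehat g}
\newcommand\dd{\,\mathrm d}
\newcommand\innprod[1]{\langle#1\rangle}
\newcommand\norm[1]{\lVert#1\rVert}

\title[Invariant subspaces of symmetric functions]
{Invariant subspaces of symmetric functions and doubly stochastic kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Janson's theorem, conjectured by Janson and S\'os,
on the closed subspaces of symmetric functions in $L^2([0,1]^m)$ that are
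invariant under measure-preserving bijections of $[0,1]$.
We approximate a doubly stochastic kernel by interval exchanges, and then
read off one coefficient of a polynomial.
No results from representation theory are needed.
The same argument describes the invariant subspaces when symmetry is not
assumed.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Quasi-random graph sequences, introduced by Thomason \cite{Thomason} and
Chung, Graham and Wilson \cite{CGW}, are the sequences that converge to a
constant graphon \cite{LSz}.
A condition on subgraph counts can often be restated as saying that a certain
symmetric function, built from the limit graphon, lies in a closed subspace
of $L^2(\oi^m)$ that is invariant under all measure-preserving bijections
of $\oi$.
Janson and S\'os \cite[Remark 9.6]{JS} conjectured a complete list of the
invariant subspaces that consist of symmetric functions.
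Hatami, Hatami and Li \cite{HHL} determined several of the subspaces that
occur in applications, and Janson \cite[Theorem 4.4]{Janson} proved the
conjecture (Theorem~\ref{T1} below).
His result has since been applied by Wang, Wang and Yue \cite{WWY}.

The purpose of this note is to prove Theorem~\ref{T1} by a short and
elementary argument.
The proof in \cite[Section 8]{Janson} discretizes the problem, computes
characters and multiplicities for the finite symmetric groups, and returns to
$\oi^m$ by uniform estimates and an induction on $m$.
All these steps can be avoided.
If $g$ is orthogonal to the orbit of $f$, then the orthogonality persists when
the bijections are replaced by doubly stochastic kernels (Lemma~\ref{L1}).
Kernels, unlike bijections, can be perturbed linearly.
Perturbing the constant kernel gives a polynomial that vanishes identically,
and one of its coefficients is a positive multiple of the product of any two
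prescribed Walsh coefficients of $f$ and $g$ on the same level
(Lemma~\ref{L2}).
The theorem follows in a few lines.

There is closely related earlier work in ergodic theory and representation
theory.
Irreducibility on the mean-zero functions of one variable is due to
Furstenberg, Glasner and Weiss, and to Bekka and de la Harpe; see
Le Ma\^{\i}tre \cite{LeMaitre} for an elementary proof.
Lieberman \cite{Lieberman} treated tensors of any given symmetry type over an
infinite measure space.
Brown \cite{Brown} showed that measure-preserving bijections are weakly dense
among the doubly stochastic operators; Lemma~\ref{L1} is a form of his
theorem, and we include its short proof.
Neretin \cite{Neretin} classified the unitary representations of the
automorphism group of a Lebesgue space by extending them to doubly stochastic
measures.
Theorem~\ref{T1} belongs in substance to that theory, and the idea of passing
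from bijections to kernels should be credited there.
Nessonov and Sinel'shchikov \cite{NS} proved an analogue of Schur--Weyl
duality for the hyperfinite $\mathrm{II}_1$ factor, using an open set of
doubly stochastic matrices to reach a general linear group.
Extracting coefficients from a polynomial family of tensor powers is also a
familiar step in proofs of the classical duality.
What we add is a choice of kernels for which a single coefficient gives the
whole theorem, so that no classification or duality theorem is required.

The theorem is stated in Section~\ref{Snot} and proved in Section~\ref{Spf}.
Two extensions are given in Section~\ref{Sfurther}.

\section{Notation and some background}\label{Snot}

\subsection{General notation}

We write $\bbN:=\{1,2,\dots\}$ and $[m]:=\{1,\dots,m\}$, and denote Lebesgue
measure by $|\cdot|$.
Throughout, $m\ge1$ is fixed (for $m=0$ there is nothing to prove), and
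$L^2:=L^2(\oi^m)$ is the complex Hilbert space with inner product
$\innprod{f,g}:=\int f\overline g$.

The group $\GG$ of measure-preserving bijections of $\oi$ acts on $L^2$ by the
unitary operators
\begin{equation}\label{rho}
 \rho_\gf f(x_1,\dots,x_m):=f\bigl(\gf^{-1}(x_1),\dots,\gf^{-1}(x_m)\bigr).
\end{equation}
A subspace is \emph{invariant} if every $\rho_\gf$ maps it into itself.
A non-zero closed invariant subspace is \emph{irreducible} if its only closed
invariant subspaces are $\{0\}$ and itself.

\subsection{Some spaces of functions}

We use the spaces of \cite{Janson}.
Let $\Ls$ consist of the functions in $L^2$ that are unchanged by permutations
of the variables.
Let $L^2_{\le k}$ be the closed span of the functions that depend on at most
$k$ of the variables, with $L^2_{\le-1}:=\{0\}$, and put
\begin{equation}
 \Ls_k:=(\Ls\cap L^2_{\le k})\ominus(\Ls\cap L^2_{\le k-1}),
 \qquad 0\le k\le m.
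\end{equation}
These spaces are closed and invariant, $\Ls_0$ consists of the constants, and
\begin{equation}\label{dec}
 \Ls=\Ls_0\oplus\dots\oplus\Ls_m.
\end{equation}
This is the Hoeffding decomposition \cite{Hoeffding}.

Let $w_0=1,w_1,w_2,\dots$ be the Walsh functions, that is, the finite products
of the functions $(-1)^{\lfloor 2^jx\rfloor}$, $j\in\bbN$.
They form an orthonormal basis of $L^2(\oi)$ and take the values $\pm1$, and
$\int w_n=0$ for $n\ge1$.
Thus the products
\begin{equation}
 w_\nu(x):=w_{\nu_1}(x_1)\dotsm w_{\nu_m}(x_m),
 \qquad \nu\in\{0,1,2,\dots\}^m,
\end{equation}
form an orthonormal basis of $L^2$.
The \emph{level} $d(\nu)$ is the number of non-zero entries of $\nu$.
For $f\in L^2$, put
\begin{equation}
 \hf(\nu):=\innprod{f,w_\nu},
 \qquad
 f_k:=\sum_{d(\nu)=k}\hf(\nu)w_\nu .
\end{equation}
The following observation is standard; cf.\ \cite[Lemma 4.1]{Janson}.

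\begin{lemma}\label{L0}
If $f\in\Ls$, then $f_k\in\Ls_k$.
Hence $f=f_0+\dots+f_m$ is the decomposition of $f$ given by \eqref{dec}.
\end{lemma}

\begin{proof}
Let $d(\nu)=k$. Then $w_\nu\in L^2_{\le k}$.
A function of fewer than $k$ of the variables omits some $x_i$ with
$\nu_i\neq0$, and integrating first over $x_i$ shows that it is orthogonal to
$w_\nu$.
Hence $f_k\in L^2_{\le k}\ominus L^2_{\le k-1}$.
Since $f$ is symmetric, so is $\hf$, and therefore so is $f_k$.
\end{proof}

In particular $\Ls_k\neq\{0\}$, since it contains the sum of all $w_\nu$ with
$\nu\in\{0,1\}^m$ and $d(\nu)=k$.

\subsection{The decomposition theorem}

\begin{theorem}[Janson \cite{Janson}]\label{T1}
For the action \eqref{rho} of $\GG$, the following hold.
\begin{enumerate}
\item[\textup{(i)}]
If $M\subseteq\Ls$ is a closed invariant subspace, then
$M=\bigoplus_{k\in K}\Ls_k$ for some $K\subseteq\{0,\dots,m\}$.
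In particular, either $M$ contains only constants, or $M\supseteq\Ls_k$ for
some $k\ge1$.
\item[\textup{(ii)}]
Each of\/ $\Ls_0,\dots,\Ls_m$ is irreducible.
\item[\textup{(iii)}]
No two of these representations are equivalent.
Indeed, if $k\neq\ell$, then every bounded linear map $T:\Ls_k\to\Ls_\ell$
that commutes with all $\rho_\gf$ is zero.
\end{enumerate}
\end{theorem}

\section{Proof of Theorem~\ref{T1}}\label{Spf}

\subsection{Doubly stochastic kernels}

By a \emph{kernel} we mean a bounded measurable function
$\kappa:\oi^2\to[0,\infty)$ whose integral over either variable is
identically $1$.
For $f,g\in L^2$, define
\begin{equation}\label{B}
 B_\kappa(f,g):=\int_{\oi^m}\int_{\oi^m}
 f(x)\overline{g(y)}\prod_{r=1}^m\kappa(x_r,y_r)\dd x\dd y .
\end{equation}

\begin{lemma}\label{L1}
For every kernel $\kappa$ there are $\gf_1,\gf_2,\ldots\in\GG$ such that
$\innprod{\rho_{\gf_n}f,g}\to B_\kappa(f,g)$ for all $f,g\in L^2$.
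\end{lemma}

\begin{proof}
Given $n$, let $I_i:=[(i-1)2^{-n},i2^{-n})$ for $i\in[2^n]$, and put
$p_{ij}:=\int_{I_i\times I_j}\kappa$.
Then $\sum_jp_{ij}=|I_i|$ and $\sum_ip_{ij}=|I_j|$.
We can therefore cut each $I_i$ into half-open intervals $(A_{ij})_j$, and each
$I_j$ into half-open intervals $(A'_{ij})_i$, with $|A_{ij}|=|A'_{ij}|=p_{ij}$.
Let $\gf_n$ translate each $A_{ij}$ onto $A'_{ij}$, and fix the point $1$.
Then $\gf_n\in\GG$ and $\gf_n(I_i)\cap I_j=A'_{ij}$.

If $f$ and $g$ are the indicators of the cubes $\prod_rI_{i_r}$ and
$\prod_rI_{j_r}$, then
\begin{equation}
 \innprod{\rho_{\gf_n}f,g}
 =\prod_{r=1}^m|\gf_n(I_{i_r})\cap I_{j_r}|
 =\prod_{r=1}^mp_{i_rj_r}
 =B_\kappa(f,g).
\end{equation}
Hence, if $f$ and $g$ are any two dyadic step functions, then
$\innprod{\rho_{\gf_n}f,g}-B_\kappa(f,g)=0$ for all large $n$.
Such functions are dense in $L^2$, and this difference is a sesquilinear form
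bounded by $(1+\norm{\kappa}_\infty^m)\norm f_2\norm g_2$ for every $n$.
It thus tends to $0$ for all $f,g\in L^2$.
\end{proof}

\subsection{A coefficient of a polynomial}

For $0\le k\le m$, let $J_k$ be the set of injections $\iota:[k]\to[m]$.
If $a\in\bbN^k$ and $\iota\in J_k$, let $a^\iota$ be the $m$-tuple with $a_j$
in position $\iota(j)$ for each $j\in[k]$, and zeros elsewhere.
These tuples are exactly the indices of level $k$.
(For $k=0$, both $\bbN^k$ and $J_k$ have one element.)

\begin{lemma}\label{L2}
Let $f,g\in L^2$ satisfy $\innprod{\rho_\gf f,g}=0$ for all $\gf\in\GG$, and
let $0\le k\le m$. Then
\begin{equation}\label{key}
 \sum_{\iota\in J_k}\hf(a^\iota)\,\overline{\hg(b^\iota)}=0
 \qquad\text{for all } a,b\in\bbN^k.
\end{equation}
If, moreover, $f$ and $g$ are symmetric, then $f_k=0$ or $g_k=0$.
\end{lemma}

\begin{proof}
For $t\in[0,1/m]^k$, the function
\begin{equation}\label{kt}
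 \kappa_t(u,v):=1+\sum_{j=1}^kt_j\,w_{a_j}(u)\,w_{b_j}(v)
\end{equation}
is a kernel, because $w_{a_j}$ and $w_{b_j}$ have values $\pm1$ and
integral $0$.
So $B_{\kappa_t}(f,g)=0$ by Lemma~\ref{L1}.
But $B_{\kappa_t}(f,g)$ is a polynomial in $t_1,\dots,t_k$, and hence all its
coefficients vanish.

In the product $\prod_{r=1}^m\kappa_t(x_r,y_r)$, the monomial $t_1\dotsm t_k$
arises by taking each $t_j$ from one factor $\iota(j)$, these factors being
distinct, and taking $1$ from the remaining factors.
Its coefficient is thus $\sum_{\iota\in J_k}w_{a^\iota}(x)w_{b^\iota}(y)$.
By \eqref{B}, the coefficient of $t_1\dotsm t_k$ in $B_{\kappa_t}(f,g)$ is the
sum in \eqref{key}, which proves \eqref{key}.

If $f$ and $g$ are symmetric, then $\hf(a^\iota)$ and $\hg(b^\iota)$ do not
depend on $\iota$.
If neither $f_k$ nor $g_k$ were zero, we could choose $a$ and $b$ making both
of these numbers non-zero, contrary to \eqref{key}.
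\end{proof}

\subsection{The invariant subspaces}

\begin{proof}[Proof of Theorem~\ref{T1}]
(i):
Let $K$ be the set of all $k$ such that $f_k\neq0$ for some $f\in M$, and let
$M':=\bigoplus_{k\in K}\Ls_k$.
By Lemma~\ref{L0}, $M\subseteq M'$.
Let $g\in M'\ominus M$.
Since $M$ is invariant, $\innprod{\rho_\gf f,g}=0$ for all $f\in M$ and
$\gf\in\GG$.
Lemma~\ref{L2} then gives $g_k=0$ for every $k\in K$, so $g=0$.
As $M$ is closed, $M=M'$.

(ii):
Apply (i) to a closed invariant subspace of $\Ls_k$.

(iii):
As in \cite{Janson}, consider the graph $M:=\{f+Tf:f\in\Ls_k\}$, which is
closed and invariant.
By (i), $M$ contains the components in \eqref{dec} of each of its elements.
Hence $Tf\in M\cap\Ls_\ell=\{0\}$ for every $f\in\Ls_k$.
\end{proof}

\section{Further comments}\label{Sfurther}

\subsection{A countable subgroup}

In the proof of Lemma~\ref{L2} it suffices to take $t_1,\dots,t_k$ dyadic
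rational, since such points are dense in $[0,1/m]^k$.
The numbers $p_{ij}$ in the proof of Lemma~\ref{L1} are then dyadic rationals,
so each $\gf_n$ permutes the dyadic intervals of some fixed length by
translations.
Consequently, Theorem~\ref{T1} remains true for the countable group of these
permutations, and for every subgroup of $\GG$ that contains it.
This includes the subgroup considered in \cite[Remark 8.2]{Janson}.

\subsection{Functions that are not symmetric}

Janson \cite[Section 7.1]{Janson} asks about invariant subspaces of the whole
of $L^2$.
The answer is of the Schur--Weyl type familiar from
\cite{Lieberman,Neretin,NS}, and it can be read off from \eqref{key}, which
did not use symmetry.

For $f\in L^2$ and $a\in\bbN^k$, define the vector
$f[a]:=(\hf(a^\iota))_{\iota\in J_k}\in\bbC^{J_k}$.
The symmetric group $\fS_k$ acts on $\bbC^{J_k}$ by
$v^\sigma(\iota):=v(\iota\circ\sigma^{-1})$, and
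\begin{equation}\label{equi}
 f[a\circ\sigma]=f[a]^\sigma,\qquad\sigma\in\fS_k.
\end{equation}

\begin{theorem}\label{T2}
The closed invariant subspaces of $L^2$ correspond bijectively to the tuples
$E=(E_0,\dots,E_m)$ of\/ $\fS_k$-invariant subspaces $E_k\subseteq\bbC^{J_k}$,
through
\begin{equation}
 M(E):=\bigl\{f\in L^2: f[a]\in E_k
 \text{ for all $0\le k\le m$ and $a\in\bbN^k$}\bigr\}.
\end{equation}
\end{theorem}

\begin{proof}
The space $M(E)$ is closed.
Given $\gf\in\GG$ and $b\in\bbN^k$, each $w_{b_j}\circ\gf$ is real with
integral $0$, so $w_{b_j}\circ\gf=\sum_{n\ge1}c_{jn}w_n$ with real $c_{jn}$.
A change of variables gives
\begin{equation}
 (\rho_\gf f)[b]=\sum_{a\in\bbN^k}c_{1a_1}\dotsm c_{ka_k}\,f[a],
\end{equation}
where the sum converges by the Cauchy--Schwarz inequality.
Hence $M(E)$ is invariant.

Next, let $e:=(1,\dots,k)$ and $v\in E_k$, and put
$f:=\sum_{\iota\in J_k}v(\iota)w_{e^\iota}$.
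Then $f[e]=v$, and $f[a]=0$ unless $a$ is a permutation of $e$, so
$f\in M(E)$ by \eqref{equi}.
Thus $E_k=\{f[e]:f\in M(E)\}$, and $M(E)$ determines $E$.

Finally, let $M$ be closed and invariant, and let $E_k$ be the span of all
$f[a]$ with $f\in M$ and $a\in\bbN^k$.
Then $E_k$ is $\fS_k$-invariant by \eqref{equi}, and $M\subseteq M(E)$.
If $g\in M(E)\ominus M$ and $b\in\bbN^k$, then $g[b]$ lies in $E_k$, and it is
orthogonal to $E_k$ by \eqref{key}.
So every $g[b]$ vanishes and $g=0$.
Hence $M=M(E)$.
\end{proof}

\end{document}
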